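\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fsl}{\mathfrak{sl}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\vpi}{\varpi}
\newcommand{\lng}{w_{\circ}}
\newcommand{\QLS}{\mathrm{QLS}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\Inv}{Inv}
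\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}

\begin{document}

\title[QLS paths and quotients of level-zero Demazure modules]
{Quantum Lakshmibai--Seshadri paths and quotients of level-zero Demazure modules: \\
Bott--Samelson varieties and minimal affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenart, Naito, Sagaki, Schilling, and Shimozono showed that the nonsymmetric Macdonald polynomial $E_{w\lambda}(x;q,0)$ is both the graded character of a Demazure-type module $U_w^+(\lambda)$ and a generating function of quantum Lakshmibai--Seshadri paths. We extend the path formula, in every untwisted type, to a family of quotients of $U_w^+(\lambda)$ that depends on an arbitrary function on the panels of a Weyl chamber. The family contains affine Demazure modules of all levels, fusion products of Kirillov--Reshetikhin modules, and the dual section spaces of all line bundles, nef or not, on the Bott--Samelson varieties attached to this chamber. We also prove that it contains the graded limits of all regular minimal affinizations of simply-laced type, and so determine their graded characters in types $E_6$, $E_7$, and $E_8$.
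\end{abstract}

\maketitle

\section{Introduction.}

Let $\Fg_\af$ be the untwisted affine Lie algebra of a simple Lie algebra $\Fg$ with Weyl group $W$. For a dominant integral weight $\lambda$ and a minimal coset representative $w\in W^J$ modulo its stabilizer, Lenart, Naito, Sagaki, Schilling, and Shimozono \cite{LNSSS} proved that
\begin{equation}\label{eq:LNSSS}
\gch\QLS_w(\lambda)=\gch U_w^+(\lambda)=E_{w\lambda}(x;q,0).
\end{equation}
Here $\QLS_w(\lambda)$ consists of the quantum Lakshmibai--Seshadri (QLS) paths of shape $\lambda$ with initial direction at most $w$, and a path $\eta$ contributes $q^{-\Deg(\eta)}e^{\wt(\eta)}$. In the classical limit, $U_w^+(\lambda)$ lies in the local Weyl module $\bW(\lambda)$, the largest finite-dimensional graded highest weight $\Fg[t]$-module of highest weight $\lambda$. The aim of this paper is to extend the first equality in \eqref{eq:LNSSS} to a large family of quotients of $\bW(\lambda)$.

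We now state the results. Let $\Fn$ and $\Fn^-$ be the positive and negative parts of $\Fg_\af$, and let $v\in\bW(\lambda)$ be a lowest weight vector. For $y$ in the affine Weyl group, set $\Fn^y:=\Ad(\dot y)\Fn$, and let $\Inv(y)$ be the set of positive roots made negative by $y^{-1}$. With $\Phi^+$ the positive roots of $\Fg$, put $R:=\Phi^++\BZ_{\ge0}\delta$. We call $y$, and each of its reduced words, \emph{admissible} if $\Inv(y)\subset R$. A \emph{panel} is a pair $F=(y,i)$ with $y$ admissible and $y\alpha_i\in R$. Thus the admissible elements are the alcoves of a Weyl chamber, and the panels are the facets between them.

Let $\pr_y:U(\Fn^y)\to U(\Fn^y\cap\Fn)$ be the projection along $U(\Fn^y)(\Fn^y\cap\Fn^-)$, and let $x_\beta$ denote a root vector. For a panel $F=(y,i)$ and $n\ge0$, define
\begin{equation}\label{eq:J}
\CJ_F(n):=U(\Fn)\,\pr_y\bigl(U(\Fn^y)\,x_{y\alpha_i}^{\,n+1}\bigr),\qquad \CJ_F(\infty):=0.
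\end{equation}
Given an \emph{arbitrary} function $\bn$ from the set of panels to $\BZ_{\ge0}\cup\{\infty\}$, we set
\[
\bW(\lambda;\bn):=\bW(\lambda)\Big/\sum_F\CJ_F(\bn(F))\,v,\qquad
U_w^+(\lambda;\bn):=U(\Fn)v_{w\lambda}\subset\bW(\lambda;\bn),
\]
where $v_{w\lambda}$ is the image of the extremal vector of weight $w\lambda$. On the combinatorial side, Definition~\ref{dfn:nF} attaches to each QLS path $\eta$ integers $n_F(\eta)\ge0$, computed by root operators alone. We set
\[
\QLS_w(\lambda;\bn):=\{\eta\in\QLS_w(\lambda)\mid n_F(\eta)\le\bn(F)\text{ for all panels }F\}.
\]

\begin{thm}\label{thm:main}
For all $\lambda$, $w\in W^J$, and $\bn$, the global basis vectors indexed by $\QLS_w(\lambda;\bn)$ map to a basis of $U_w^+(\lambda;\bn)$, and the remaining global basis vectors of $U_w^+(\lambda)$ map to zero. In particular,
\[
\gch\QLS_w(\lambda;\bn)=\gch U_w^+(\lambda;\bn).
\]
\end{thm}

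The case $\bn\equiv\infty$ is \eqref{eq:LNSSS}. The next theorem explains the meaning of other choices of $\bn$. Let $\lng\in W$ be the longest element. We say that an admissible element $y$, with reduced word $(i_1,\dots,i_l)$, \emph{straightens} $\eta$ if $e_{i_l}^{\max}\cdots e_{i_1}^{\max}\eta$ is the straight line to $y^{-1}\lng\lambda$ modulo $\delta$.

\begin{thm}\label{thm:examples}
Each of the following $\Fn$-modules has the form $\bW(\lambda;\bn)$ for an explicit $\bn$.
\begin{enumerate}
\item The truncation $\bW(\lambda;y):=\bW(\lambda)/\sum_{\beta\in R\setminus\Inv(y)}U(\Fn)x_\beta v$, for $y$ admissible. In this case $\QLS_w(\lambda;\bn)$ consists of the paths in $\QLS_w(\lambda)$ straightened by $y$.
\item The dual of $H^0(Z_\bi,\CL)\ne0$, for any line bundle $\CL$ on the Bott--Samelson variety of an admissible word $\bi$. Here $\lambda$ is any sufficiently large weight.
\item The affine Demazure module of extremal weight $\lng\lambda+\ell\Lambda_0$, for any $\ell\ge1$, and more generally the generalized Demazure modules of \S\ref{subsec:GD}.
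\item Any fusion product of Kirillov--Reshetikhin {\rm(KR)} modules.
\end{enumerate}
\end{thm}

The module $\bW(\lambda)$ is the graded limit of the largest simple affinization of the irreducible module of highest weight $\lambda$. Our last theorem treats the opposite extreme. For $\Fg$ simply laced, a minimal affinization is called \emph{regular} if the support of $\lambda$ lies in a connected subdiagram of type $A$ or contains the trivalent node.

\begin{thm}\label{thm:minaff}
Let $\Fg$ be simply laced. The graded limit of a regular minimal affinization of highest weight $\lambda$ is a generalized Demazure module, and is isomorphic to $\bW(\lambda;y)$ for the element $y$ in \eqref{eq:ymin}. Hence the graded character of its submodule $U(\Fn)v_{w\lambda}$ is the sum of $q^{-\Deg(\eta)}e^{\wt(\eta)}$ over the paths $\eta\in\QLS_w(\lambda)$ straightened by $y$.
\end{thm}

We should compare these results with earlier work. The path model has been extended to twisted types \cite{No,AK} and to generic Macdonald parameters \cite{LNNS}; we do not pursue those directions. At higher level, the closest result is that of Lenart and Scrimshaw \cite{LS}. In nonexceptional types, they realize tensor products of perfect KR crystals of one level, up to certain $0$-arrows, as connected components inside $\QLS(\lambda)$, and they leave open an explicit description of these components. Theorem~\ref{thm:main} is a statement about modules, holds for every $w$, and is not confined to KR modules. Lakshmibai, Littelmann, and Magyar \cite{LLM} gave a path model for nef line bundles on Bott--Samelson varieties. We know of no earlier positive character formula for all line bundles; Proposition~\ref{prop:BS} gives one for every reduced word.

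Graded limits of minimal affinizations were identified with generalized Demazure modules by Naoi \cite{N2,N3} in classical types (the regular case in type $D$), and by Li and Naoi \cite{LN} in type $G_2$. In type $E$, Moura \cite{Mo} made a conjecture for supports of type $A$, and Moura and Pereira \cite{MP} proved it in type $E_6$ under further restrictions. As far as we know, the remaining cases of Theorem~\ref{thm:minaff} in type $E$ are new. We do not determine the minimal affinizations of type $F_4$, nor the irregular ones in general.

In \S\ref{sec:proof}, we prove Theorem~\ref{thm:main}, taking the global basis of $U_w^+(\lambda)$ from \cite{LNSSS,NS} as input. The outline is as follows. Maximal root operators act on QLS paths as Saito's reflections \cite{Sa} act on $\CB(-\infty)$ (Lemmas~\ref{lem:saito} and \ref{lem:paths}). Kashiwara's rank one induction \cite{K1} then shows that every $\CJ_F(n)$ is spanned by global basis vectors (Proposition~\ref{prop:based}); this extends Kimura's compatibility theorem for unipotent subgroups \cite{Ki}. In \S\ref{sec:examples}, we prove Theorem~\ref{thm:examples}. In \S\ref{sec:minaff}, we prove Theorem~\ref{thm:minaff} by the method of Moura and Naoi, which bounds the graded limit from above and from below. The new ingredients there are the two uniform Lemmas~\ref{lem:chain} and \ref{lem:relations}. The Appendix contains a presentation of generalized Demazure modules and a recursion in terms of Demazure operators.

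\section{Proof of Theorem~\ref{thm:main}.}\label{sec:proof}

\subsection{Setting.}

Let $I_\af=I\sqcup\{0\}$ index the simple roots $\alpha_i$, the simple reflections $r_i$, and the Chevalley generators $E_i,F_i$. For a word $\bi=(i_1,\dots,i_l)$, we always write
\[
y_k:=r_{i_1}\cdots r_{i_k},\qquad y:=y_l,\qquad \beta_k:=y_{k-1}\alpha_{i_k}.
\]
If $\bi$ is reduced, then $\Inv(y)=\{\beta_1,\dots,\beta_l\}$. For $\alpha\in\Phi^+$ and $k\ge0$, put $\alpha[k]:=-\lng\alpha+k\delta\in R$ and $x_{\alpha[k]}:=x_{\alpha[0]}\otimes t^k$. If $\gamma$ is a dominant coweight, the translation by $\lng\gamma$ has inversion set $\{\alpha[k]\mid k<\pair{\gamma}{\alpha}\}$. Hence every admissible word extends to an admissible word whose inversion set contains any given finite subset of $R$.

We write $\sv$ for the quantum parameter. Let $\{G(b)\mid b\in\CB(-\infty)\}$ be the global basis of the positive part $U_\sv^+$, and let $1\in\CB(-\infty)$ be the element of weight zero. The specialization at $\sv=1$ of a space with a global basis is taken with respect to that basis, and we keep the same names for the basis vectors. We use the following known facts.

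\smallskip
(G1) (\cite{K1,KS}) The left ideal $U_\sv^+E_i^{n+1}$ is spanned by the $G(b)$ with $\varphi_i^*(b)>n$. If $\varphi_i^*(b)=0$, then $G(b)E_i^{(n)}\equiv G(e_i^{*n}b)$ modulo this ideal. The integer $j_i(b):=\varepsilon_i(b)+\varphi_i^*(b)$ is nonnegative. If $j_i(b)>0$, then $\varphi_i^*(e_ib)=\varphi_i^*(b)$; if $j_i(b)=0$, then $e_ib=e_i^*b$.

(G2) (\cite[\S\S3, 8]{K2}) The crystal $\CB(\zeta)$ of the extremal weight module $V(\zeta)$, with generator $v_\zeta$, is a subcrystal of $\CB(\infty)\otimes T_\zeta\otimes\CB(-\infty)$. Put $b\cdot u_\zeta:=u_\infty\otimes t_\zeta\otimes b$ if this lies in $\CB(\zeta)$, and $b\cdot u_\zeta:=0$ otherwise. Then $G(b)v_\zeta=G(b\cdot u_\zeta)$. If $m=-\pair{\alpha_i^\vee}{\zeta}\ge0$, then $v_{r_i\zeta}\mapsto E_i^{(m)}v_\zeta$ identifies $V(r_i\zeta)$ with $V(\zeta)$ and preserves global bases. For $\Lambda$ dominant, $\CB(-\Lambda)$ is the crystal of Lakshmibai--Seshadri (LS) paths of shape $-\Lambda$, and $b\cdot u_{-\Lambda}\neq0$ if and only if $\varphi_i^*(b)\le\pair{\alpha_i^\vee}{\Lambda}$ for all $i\in I_\af$.

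(G3) (\cite[\S3.1]{K1}) Suppose that $\CK\subset\CB(-\Lambda)$ and that $G(\CK)$ spans a $U_\sv^+$-submodule $K$. Then the $U_\sv^+$-submodule $\sum_aF_i^{(a)}K$ is spanned by the $G(\pi)$ with $e_i^{\max}\pi\in\CK$. This equality persists at $\sv=1$, because for $\varepsilon_i(\pi)=0$ the vector $F_i^{(a)}G(\pi)-G(f_i^a\pi)$ is a $\BZ[\sv^{\pm1}]$-combination of basis vectors on longer $i$-strings.

(G4) (\cite[\S3]{LNSSS}, \cite[\S7]{NS}) The module $U_{\lng}^+(\lambda)$ is the quotient of $U_\sv^+v_{\lng\lambda}\subset V(\lambda)$ by a submodule spanned by global basis vectors. The surviving vectors are $G(\pi_\eta)$, $\eta\in\QLS(\lambda)$, of weight $\wt(\eta)-\Deg(\eta)\delta$. Those with $\eta\in\QLS_w(\lambda)$ span the image $U_w^+(\lambda)$ of $U_\sv^+v_{w\lambda}$. There is a strict crystal morphism $\CB(\lambda)\to\QLS(\lambda)$ sending $\pi_\eta$ to $\eta$.

\smallskip
By (G2), $\pi_\eta=b_\eta\cdot u_{\lng\lambda}$ for a unique $b_\eta\in\CB(-\infty)$, and $U_w^+(\lambda)$ specializes to $U(\Fn)v_{w\lambda}$. The specialization of $U_{\lng}^+(\lambda)$ is a quotient of the local Weyl module $\bW(\lambda)$, and equals it by the dimension formula of \cite{FL,N1}. Let $\Fb_-$ be the negative Borel subalgebra of $\Fg$. As an $\Fn$-module, $\bW(\lambda)$ is generated by $v=v_{\lng\lambda}$ with the relations
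\begin{equation}\label{eq:weyl}
t\Fb_-[t]\,v=0,\qquad x_{\alpha_i[0]}^{\pair{\alpha_i^\vee}{\lambda}+1}v=0\quad(i\in I).
\end{equation}

\subsection{The integers $n_F(\eta)$.}

For an element $\pi$ of a crystal and a word $\bi$, put $\pi_0:=\pi$ and $\pi_k:=e_{i_k}^{\max}\pi_{k-1}$, and define
\[
e_\bi^{\max}\pi:=\pi_l,\qquad \bc_\bi(\pi):=\bigl(\varphi_{i_1}(\pi_0),\dots,\varphi_{i_l}(\pi_{l-1})\bigr).
\]
Clearly $\pi$ is determined by these two data. We say that a reduced word $\bi$ straightens an LS path $\pi$ of shape $-\Lambda$ if $e_\bi^{\max}\pi$ is the straight line to $-y^{-1}\Lambda$.

\begin{dfn}\label{dfn:nF}
Let $\eta\in\QLS(\lambda)$, and let $F$ be a panel. Choose an admissible word $\bi$ that straightens $\eta$ and satisfies $F=(y_{k-1},i_k)$ for some $k$. Write $\bc_\bi(\eta)=(c_1,\dots,c_l)$. We define $n_F(\eta)$ to be the least value of $\pair{\alpha_{i_k}^\vee}{\Lambda}$, over the dominant weights $\Lambda$ for which some LS path of shape $-\Lambda$ is straightened by $(i_k,\dots,i_l)$ with datum $(c_k,\dots,c_l)$.
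\end{dfn}

Lemma~\ref{lem:paths} shows that $\bi$ and $\Lambda$ exist and that the choice of $\bi$ is immaterial. A given $\Lambda$ is tested by applying the operators $f_{i_l},\dots,f_{i_k}$ to the straight line, with the exponents forced by the datum.

\subsection{Saito reflections.}

For $b\in\CB(-\infty)$, put $\sS_ib:=f_i^{*\max}e_i^{\,j_i(b)}b$. For a word $\bi$, put $\sS_\bi b:=\sS_{i_l}\cdots\sS_{i_1}b$, and let $\bc_\bi(b)$ have $k$-th entry $c_k=\varphi_{i_k}(\sS_{i_{k-1}}\cdots\sS_{i_1}b)$.

\begin{lem}\label{lem:saito}
Let $\bi$ be reduced. If $\pair{\beta_k^\vee}{\zeta}\le0$ for all $k$, and $\pi=b\cdot u_\zeta\ne0$, then
\[
\bc_\bi(\pi)=\bc_\bi(b),\qquad e_\bi^{\max}\pi=\sS_\bi b\cdot u_{y^{-1}\zeta}.
\]
Moreover, every $b$ is determined by $\bc_\bi(b)$ and $\sS_\bi b$, and
\begin{equation}\label{eq:wt}
\wt(b)=\sum_kc_k\beta_k+y\wt(\sS_\bi b).
\end{equation}
\end{lem}

\begin{proof}
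For the first assertion it suffices to treat one letter $i$. Put $m:=-\pair{\alpha_i^\vee}{\zeta}\ge0$. Since $E_i^{m+1}v_\zeta=0$ and $\pi\neq0$, we have $\varphi_i^*(b)\le m$. Hence $N:=\varepsilon_i(t_\zeta\otimes b)=\varepsilon_i(b)+m\ge j_i(b)\ge0$. The tensor product rule gives $\varphi_i(\pi)=\varphi_i(b)$ and $e_i^{\max}\pi=e_i^Nb\cdot u_\zeta$.

By (G1), the first $j_i(b)$ applications of $e_i$ leave $\varphi_i^*$ unchanged, and the later ones agree with $e_i^*$. Therefore $\varphi_i^*(e_i^Nb)=m$ and $e_i^Nb=e_i^{*m}\sS_ib$. Using (G1) again, we obtain
\[
G(e_i^Nb)v_\zeta=G(\sS_ib)E_i^{(m)}v_\zeta=G(\sS_ib)v_{r_i\zeta}.
\]

For the second assertion, take $\zeta=-\Lambda$ with $\Lambda$ large, and use $\wt(e_i^{\max}\pi)=r_i(\wt(\pi)-\varphi_i(\pi)\alpha_i)$.
\end{proof}

\subsection{Left ideals spanned by global basis vectors.}

Formula \eqref{eq:J} makes sense for every pair $(y,i)$, and we use it in this generality. We also set $\CJ_y:=U(\Fn)(\Fn\cap\Fn^y)$.

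\begin{prop}\label{prop:based}
Let $\bi$ be a reduced word for $y$. In $U(\Fn)$ we have
\[
\CJ_{(y,i)}(n)=\bigoplus_{\varphi_i^*(\sS_\bi b)>n}\BC G(b),\qquad
\CJ_y=\bigoplus_{\sS_\bi b\ne1}\BC G(b).
\]
\end{prop}

\begin{proof}
Let $S\subset\CB(-\infty)$ be such that $G(S)$ spans a left ideal of $U_\sv^+$, with specialization $\mathcal I\subset U(\Fn)$. We claim that
\begin{equation}\label{eq:claim}
U(\Fn)\pr_y(\Ad(\dot y)\mathcal I)=\bigoplus_{\sS_\bi b\in S}\BC G(b).
\end{equation}
The proposition follows on taking $S=\{b\mid\varphi_i^*(b)>n\}$ and $S=\{b\mid b\ne1\}$.

Fix a dominant weight $\Lambda$, and put $\zeta_k:=-y_k^{-1}\Lambda$. Let $K_k\subset V(-\Lambda)$ be spanned by the vectors $G(b)v_{\zeta_k}$ with $\sS_{i_l}\cdots\sS_{i_{k+1}}b\in S$. Then $K_l$ is a $U_\sv^+$-submodule. Suppose that $K_k$ is one. Since $F_{i_k}v_{\zeta_{k-1}}=0$, the space $U_\sv^+v_{\zeta_{k-1}}$ is stable under $F_{i_k}$, and so contains $\sum_aF_{i_k}^{(a)}K_k$. By (G2), (G3), and Lemma~\ref{lem:saito}, it follows that
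\[
\sum_aF_{i_k}^{(a)}K_k=K_{k-1}.
\]
In particular, $K_{k-1}$ is a $U_\sv^+$-submodule.

Now put $\sv=1$. The space $K_{k-1}$ is the module generated by $K_k$ over the copy of $\Fsl_2$ attached to $i_k$. It is equally generated by $\dot r_{i_k}K_k$, which is graded and stable under $F_{i_k}$. Hence $K_{k-1}=\BC[E_{i_k}]\,\dot r_{i_k}K_k$. Iterating, and using that $K_0$ is stable under $\Fn$, we obtain
\[
K_0=\BC[x_{\beta_1}]\cdots\BC[x_{\beta_l}]\,\dot yK_l=U(\Fn)\,\dot yK_l
=U(\Fn)\pr_y(\Ad(\dot y)\mathcal I)\,v_{-\Lambda}.
\]
The last equality holds because $\Fn^-v_{-\Lambda}=0$. On each weight space of $U(\Fn)$, the map $P\mapsto Pv_{-\Lambda}$ is injective for large $\Lambda$. This proves \eqref{eq:claim}.
\end{proof}

In particular, for $F=(y,i)$, the integer $n_F(b):=\varphi_i^*(\sS_\bi b)$ does not depend on the reduced word $\bi$ for $y$.

\subsection{Comparison with QLS paths.}

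\begin{lem}\label{lem:paths}
Let $\eta\in\QLS(\lambda)$. An admissible word $\bi$ straightens $\eta$ if and only if $\sS_\bi b_\eta=1$, and every admissible word has an admissible extension with this property. Moreover, $n_F(\eta)=n_F(b_\eta)$ for every panel $F$.
\end{lem}

\begin{proof}
Since $\pair{\beta^\vee}{\lng\lambda}\le0$ for $\beta\in R$, Lemma~\ref{lem:saito} applies to $\pi_\eta$ and to any admissible word. By (G4), we get $\bc_\bi(\eta)=\bc_\bi(b_\eta)$, and $\bi$ straightens $\eta$ whenever $\sS_\bi b_\eta=1$.

Extend $\bi$ to an admissible word $\bi'$, with product $y'$, such that all roots in $R\setminus\Inv(y')$ have degree larger than the top degree of $\bW(\lambda)$. Then $\CJ_{y'}v=0$ by \eqref{eq:weyl}. Since $G(b_\eta)v\neq0$, Proposition~\ref{prop:based} gives $\sS_{\bi'}b_\eta=1$. If $\bi$ already straightens $\eta$, then the entries of $\bc_{\bi'}(\eta)$ beyond the $l$-th vanish, because $\pair{\beta_k^\vee}{\lng\lambda}\le0$. Applying \eqref{eq:wt} to $\sS_\bi b_\eta$ and the remaining letters, we find $\wt(\sS_\bi b_\eta)=0$. Thus $\sS_\bi b_\eta=1$.

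Finally, keep the notation of Definition~\ref{dfn:nF}, and put $b':=\sS_{i_{k-1}}\cdots\sS_{i_1}b_\eta$. By Lemma~\ref{lem:saito}, an LS path $b\cdot u_{-\Lambda}$ is straightened by $(i_k,\dots,i_l)$ with datum $(c_k,\dots,c_l)$ if and only if $b=b'$. By (G2), such a path exists if and only if $\varphi_j^*(b')\le\pair{\alpha_j^\vee}{\Lambda}$ for all $j$. Hence $n_F(\eta)=\varphi_{i_k}^*(b')=n_F(b_\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (G2) and (G4), the vectors $G(b_\eta)v$ form a basis of $\bW(\lambda)$, and $G(b)v=0$ for all other $b$. By Proposition~\ref{prop:based} and Lemma~\ref{lem:paths}, the submodule $\sum_F\CJ_F(\bn(F))v$ is spanned by those $G(b_\eta)v$ for which $n_F(\eta)>\bn(F)$ for some $F$. The submodule $U(\Fn)v_{w\lambda}$ is spanned by those with $\eta\in\QLS_w(\lambda)$. Both are thus spanned by subsets of one basis, and the theorem follows.
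\end{proof}

\section{Proof of Theorem~\ref{thm:examples}.}\label{sec:examples}

In this section, $\bn$ takes the value $\infty$ on all panels where no value is specified.

\subsection{Truncations.}\label{subsec:trunc}

Let $y$ be admissible. By \eqref{eq:weyl}, $\bW(\lambda;y)=\bW(\lambda)/\CJ_yv$. The Lie algebra $\Fn^y$ is generated by the $x_{y\alpha_i}$, so $\CJ_y=\sum_{i\in I_\af}\CJ_{(y,i)}(0)$.

If $(y,i)$ is not a panel, then $y\alpha_i$ has negative classical part, as do all the roots of $\Fn^y\cap\Fn^-$. Such root vectors kill $v_{\lng\lambda}$ in the specialization of $V(\lambda)$, so $\CJ_{(y,i)}(0)v=0$. Hence $\bW(\lambda;y)=\bW(\lambda;\bn)$, where $\bn$ vanishes on the panels of the form $(y,i)$. By Proposition~\ref{prop:based} and Lemma~\ref{lem:paths}, the surviving paths are those straightened by $y$. This proves part~(1).

\begin{ex}
Let $\Fg=\Fsl_2$ and $\lambda=m\vpi_1$. Then $\QLS(\lambda)$ is the set of words of length $m$ in $+$ and $-$. The element $r_1$ straightens the words $-^a+^b$, which are the LS paths. The element $r_1r_0$ straightens the words $-^a+^b-^c$ with $c\le b$, and such a word has $-\Deg=c$. So $\bW(\lambda;r_1r_0)$ has, in each degree $c\le m/2$, the irreducible character of highest weight $m-2c$.
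\end{ex}

\subsection{Line bundles on Bott--Samelson varieties.}

Let $\bi$ be any reduced word, and let $Z_\bi=P_{i_1}\times^B\cdots\times^BP_{i_l}/B$ be its Bott--Samelson variety (see \cite[Chapter~7]{Ku}). Let $N$ be the pro-unipotent radical of $B$, and let $D_k\subset Z_\bi$ be the divisor on which the $k$-th coordinate lies in $B$. The complement of $\bigcup_kD_k$ is the $N$-orbit of $z:=[\dot r_{i_1},\dots,\dot r_{i_l}]$, with stabilizer $N\cap\dot yN\dot y^{-1}$. Identifying $\BC[N]$ with the graded dual of $U(\Fn)$, we get $\BC[Nz]=\CJ_y^\perp$.

A line bundle with a nonzero section has an $N$-invariant one. It is therefore isomorphic to $\mathcal O(\sum_kn_kD_k)$ for some $n_k\ge0$.

\begin{prop}\label{prop:BS}
Put $F_k:=(y_{k-1},i_k)$. For all $n_1,\dots,n_l\ge0$,
\[
H^0\Bigl(Z_\bi,\mathcal O\bigl(\textstyle\sum_kn_kD_k\bigr)\Bigr)^*\cong
U(\Fn)\Big/\Bigl(\CJ_y+\sum_k\CJ_{F_k}(n_k)\Bigr).
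\]
This module has as a basis the $G(b)$ with $\sS_\bi b=1$ and $n_{F_k}(b)\le n_k$ for all $k$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:based}, it suffices to show that $f\in\BC[Nz]$ has a pole of order at most $n$ along $D_k$ if and only if $f\in\CJ_{F_k}(n)^\perp$. Put $i:=i_k$ and $u:=y_{k-1}$. For $g,h\in N$, consider the curve
\begin{equation}\label{eq:curve}
a\longmapsto g\,[\dot r_{i_1},\dots,\dot r_{i_{k-1}},\ h\exp(aE_i)\dot r_i,\ \dot r_{i_{k+1}},\dots,\dot r_{i_l}]\in Nz .
\end{equation}
In $SL_2$, the element $\exp(aE_i)\dot r_i$ is $\exp(a^{-1}F_i)$ times an upper triangular matrix. That matrix fixes $[\dot r_{i_{k+1}},\dots,\dot r_{i_l}]$, since $\bi$ is reduced. Hence the curve meets $D_k$ transversally at $a=\infty$. As $g$ and $h$ vary, these limit points fill $D_k\setminus\bigcup_{j\ne k}D_j$. So $f$ has a pole of order at most $n$ along $D_k$ if and only if it has degree at most $n$ on every curve \eqref{eq:curve}.

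Put $N^u:=\dot uN\dot u^{-1}$, and let $N^u_-$ be its subgroup with Lie algebra $\Fn^u\cap\Fn^-$. Each $h'\in N^u$ factors uniquely as $h'_+h'_-$, with $h'_+\in N^u\cap N$ and $h'_-\in N^u_-$. Since $\bi$ is reduced, $\dot u^{-1}N^u_-\dot u$ fixes $[\dot r_{i_k},\dots,\dot r_{i_l}]$. Hence, with $h'=\dot uh\dot u^{-1}$ and $x_{\beta_k}=\Ad(\dot u)E_i$, the curve is
\[
a\longmapsto g\,\bigl(h'\exp(ax_{\beta_k})\bigr)_+\,z .
\]
The map $h'\mapsto h'_+$ induces $\pr_u$ on enveloping algebras. Differentiating with respect to $g$ and $h'$ at the identity, we see that the coefficient of $a^m$ in $f$ vanishes on all these curves if and only if $f$ annihilates $U(\Fn)\pr_u(U(\Fn^u)x_{\beta_k}^m)$. This proves the assertion.
\end{proof}

If $\bi$ is admissible, the generator of this finite-dimensional module satisfies \eqref{eq:weyl} for all large $\lambda$. Hence the module is $\bW(\lambda;\bn)$, where
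\begin{equation}\label{eq:nBS}
\bn(F_k)=n_k\quad(1\le k\le l),\qquad \bn(F)=0\ \text{ for the panels $F=(y,i)$}.
\end{equation}
This proves part~(2).

\subsection{Generalized Demazure modules.}\label{subsec:GD}

Let $\zeta_1,\dots,\zeta_m$ be integral weights of positive level. Define
\[
T:=U(\Fn)(v_{\zeta_1}\otimes\cdots\otimes v_{\zeta_m})\subset\bigotimes_pV(\zeta_p),\qquad
n_\beta:=\sum_p\max\bigl(0,-\pair{\beta^\vee}{\zeta_p}\bigr),
\]
where $\sv=1$ and $\beta$ is a positive real root. We call the sequence \emph{chained} if no positive real root $\beta$ satisfies $\pair{\beta^\vee}{\zeta_p}<0<\pair{\beta^\vee}{\zeta_{p'}}$ with $p<p'$.

\begin{lem}\label{lem:word}
For a chained sequence, there are a reduced word $\bi$ and indices $k_1\le\dots\le k_m$ such that each $y_{k_p}^{-1}\zeta_p$ is dominant and $\Inv(y)=\{\beta\mid n_\beta>0\}$.
\end{lem}

\begin{proof}
Treat $p=1,\dots,m$ in turn. Let $u$ be the product of the letters chosen so far. As long as $u^{-1}\zeta_p$ is not dominant, append a letter $i$ with $\pair{u\alpha_i^\vee}{\zeta_p}<0$. Inductively, every root in $\Inv(u)$ pairs negatively with some $\zeta_{p''}$, $p''\le p$. Since the sequence is chained, $-u\alpha_i\notin\Inv(u)$. So $u\alpha_i>0$, and the word stays reduced. The process stops because only finitely many positive roots pair negatively with $\zeta_p$. Each such root lies in $\Inv(y_{k_p})$.
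\end{proof}

For a chained sequence, $T$ is a generalized Demazure module. Let $\CL$ be the pullback of $\mathcal O(1)$ under the $N$-equivariant morphism $Z_\bi\to\mathbb P(T)$ that sends $z$ to the line of $\bigotimes_pv_{\zeta_p}$. By \cite{LLM} (for the affine case see also \cite[\S2]{N2} and \cite[\S8.1]{Ku}),
\begin{equation}\label{eq:LLM}
T\cong H^0(Z_\bi,\CL)^*.
\end{equation}
The closure of the curve \eqref{eq:curve} with $g=h=1$ meets the boundary only in $D_k$, and $\CL$ has degree $n_{\beta_k}$ on it. Hence $\CL\cong\mathcal O(\sum_kn_{\beta_k}D_k)$.

Now let $\zeta_p=\lng\xi_p+\ell_p\Lambda_0$, where the $\xi_p$ are dominant weights of $\Fg$ with sum $\lambda$. Then $\bi$ is admissible, and the generator of $T$ satisfies \eqref{eq:weyl}. So $T\cong\bW(\lambda;\bn)$, with $\bn$ given by \eqref{eq:nBS} and $n_k=n_{\beta_k}$. This proves part~(3). When $m=1$, the module $U_w^+(\lambda;\bn)$ is the affine Demazure module of extremal weight $w\lambda+\ell_1\Lambda_0$.

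\subsection{Fusion products of KR modules.}

Suppose that the factors at the node $r\in I$ have highest weights $\nu^r_1\vpi_r,\nu^r_2\vpi_r,\dots$, with $\nu_1^r\ge\nu_2^r\ge\cdots$. Put $n_{r,j}:=\sum_{p>j}\nu_p^r$ and $X_r(z):=\sum_{k\ge0}x_{\alpha_r[k]}z^k$. Note that $\sum_p\min(k,\nu_p^r)=\min_j(jk+n_{r,j})$. By Naoi's theorem \cite[Theorem~B]{N4}, the fusion product is therefore the quotient of the $\Fg[t]$-module $\bW(\lambda)$ by the relations
\begin{equation}\label{eq:fusion}
\deg_z\bigl(X_r(z)^kv\bigr)\le(j-1)k+n_{r,j}\qquad(r\in I,\ j\ge0,\ k\ge1).
\end{equation}
For $\Fsl_2$, these relations generate the annihilator of $v$ in the polynomial ring $\BC[x_{\alpha_r[0]},x_{\alpha_r[1]},\dots]$; see \cite{FF}, and \cite{CP2} for local Weyl modules. So, for fixed $r$, the subspace of $\bW(\lambda)$ that they generate over this ring is stable under $x_{-\alpha_r[0]}$. It is killed by $x_{-\alpha_i[0]}$ for $i\ne r$. Consequently, the $\Fn$-submodule generated by \eqref{eq:fusion} is already a $\Fg[t]$-submodule.

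Fix $r$ and $j$, and let $y$ have inversion set $\{\alpha[k]\mid k<j\pair{\vpi_r^\vee}{\alpha}\}$. Then $\Fn^y$ is the image of $\Fn$ under a translation that sends $\alpha_r[0]$ to $\alpha_r[j]$. Hence there is a panel $F_{r,j}=(y,i)$ with $y\alpha_i=\alpha_r[j]$.

Order a PBW basis of $U(\Fn^y)$ so that the root vectors with positive classical part stand on the left. Consider a monomial in the remaining generators, applied to $x_{\alpha_r[j]}^{n+1}v_{\lng\lambda}$. For weight reasons it vanishes if it contains a real root vector whose classical part is not $-\alpha_r[0]$. So the computation of $\CJ_{F_{r,j}}(n)v$ reduces to the local Weyl module of $\Fsl_2$ of highest weight $n$, shifted by $j$. We find that it is generated over $\Fn$ by the relations
\[
\deg_z\bigl(X_{r,\ge j}(z)^kv\bigr)\le(j-1)k+n\quad(k\ge1),\qquad X_{r,\ge j}(z):=\sum_{k\ge j}x_{\alpha_r[k]}z^k.
\]
Since $X_r-X_{r,\ge j}$ has degree at most $j-1$, the binomial theorem lets us replace $X_{r,\ge j}$ by $X_r$ in this family of relations. Thus the fusion product is $\bW(\lambda;\bn)$ with $\bn(F_{r,j})=n_{r,j}$. This completes the proof of Theorem~\ref{thm:examples}.

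\section{Graded characters of minimal affinizations.}\label{sec:minaff}

\subsection{Additional setting.}

Let $\Fg$ be simply laced, with $(\alpha,\alpha)=2$ for all roots, and write $\lambda=\sum_im_i\vpi_i$. Let $o$ be the trivalent node, or an end node in type $A$. Write $I\setminus\{o\}=A\sqcup B\sqcup C$ as a union of three legs, possibly empty, labeled in any way. Orient the diagram toward $o$ on $A$, and away from $o$ on $B$ and $C$. A \emph{segment} is a root $\sum_{i\in K}\alpha_i$, where $K$ is a nonempty directed path. We write $d(i,j)$ for the distance in the diagram.

Choose integers $a_i$ such that $a_j=a_i+2m_i+1$ for each arrow $i\to j$, and fix a sign $\epsilon$. Let $L_\sv$ be the simple module over the quantum loop algebra with Drinfeld polynomials
\[
\prod_{p=0}^{m_i-1}\bigl(1-\sv^{\epsilon(a_i+2p)}u\bigr)\qquad(i\in I).
\]
By \cite{CP1}, every regular minimal affinization has this form, up to a shift of the spectral parameter. From now on $\lambda$ is arbitrary. Let $L$ be the graded limit of $L_\sv$, that is, its classical limit restricted to $\Fg[t]$ and translated from $t=1$ to $t=0$. We use the following facts.

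\smallskip
(Q1) (\cite{CP2}) The graded limit of a simple module of highest weight $\lambda$, with Drinfeld roots in $\sv^\BZ$, is a quotient of $\bW(\lambda)$ and has the same character as that simple module.

(Q2) (\cite{CP1}) For a directed path $K$, the weight spaces of $L_\sv$ with weights in $\lambda-\sum_{i\in K}\BZ\alpha_i$ form an evaluation module. In particular, they form a simple module over the finite type subalgebra attached to $K$.

(Q3) (\cite{Ch}; see also \cite{Fu}) Consider fundamental modules at nodes $i_k$ with parameters $\sv^{s_k}$. Suppose that $s_k-s_{k'}<d(i_k,i_{k'})+2$ whenever $k<k'$. Then in their tensor product, taken in this order or in the reverse order according to the coproduct, the product of the highest weight vectors generates a simple submodule. A product of two of them is simple if $|s_k-s_{k'}|<d(i_k,i_{k'})+2$.

\smallskip
List the nodes of $B$ outward from $o$, repeating each node $i$ exactly $m_i$ times, as $b_1,b_2,\dots$. Define $c_1,c_2,\dots$ from $C$ in the same way. Let $\Xi$ be the multiset consisting of $m_i$ copies of $\vpi_i$ for each $i\in A\cup\{o\}$, together with the nonzero weights $\vpi_{b_p}+\vpi_{c_p}$ for $p\ge1$; a missing term is read as $0$. The sum of $\Xi$ is $\lambda$.

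Order $\Xi$ so that $(\xi,\vpi_o)$ weakly increases, and form $T$ and $n_\beta$ as in \S\ref{subsec:GD} from the weights $\lng\xi+\Lambda_0$, $\xi\in\Xi$. Then $n_\beta=0$ for $\beta\notin R$, and
\begin{equation}\label{eq:nmin}
\pair{\alpha[k]^\vee}{\lng\xi+\Lambda_0}=k-(\xi,\alpha),\qquad
n_{\alpha[k]}=\sum_{\xi\in\Xi}\bigl((\xi,\alpha)-k\bigr)_+,
\end{equation}
where $s_+:=\max(s,0)$.

\subsection{Two lemmas on roots.}

\begin{lem}\label{lem:chain}
If $\xi,\xi'\in\Xi$ and $(\xi,\vpi_o)\le(\xi',\vpi_o)$, then $(\xi-\xi',\alpha)\le1$ for all $\alpha\in\Phi^+$. Hence the weights $\lng\xi+\Lambda_0$ form a chained sequence.
\end{lem}

\begin{proof}
If $(\vpi_o,\alpha)=0$, then $\alpha$ is a segment inside one leg, and $(\xi,\alpha)\le1$. Assume that $(\vpi_o,\alpha)>0$.

The real span of the roots is the orthogonal sum of $\mathbb R\vpi_o$ and the spans of the three legs. Write $\mu_K$ for the component of $\mu$ on a leg $K$, which has type $A_{p-1}$, say. For $S\subset\{1,\dots,p\}$, let $\bar 1_S$ be the projection of the indicator vector of $S$ to the hyperplane of $\mathbb R^p$ with coordinate sum zero.

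The root $\alpha$ pairs with each root of $K$ in $\{0,\pm1\}$, so $\alpha_K=\bar1_S$ for some $S$. Each of $\xi_K,\xi'_K$ is zero or a fundamental weight of $K$, so $(\xi-\xi')_K=\bar1_{S'}$ for some $S'$. The entries of $\bar1_S$ are nonnegative on $S$ and nonpositive elsewhere, whence $(\bar1_{S'},\bar1_S)\le(\bar1_S,\bar1_S)$. The components along $\vpi_o$ contribute a nonpositive amount to $(\xi-\xi',\alpha)$. Therefore
\[
(\xi-\xi',\alpha)\le\sum_K(\alpha_K,\alpha_K)<(\alpha,\alpha)=2 .
\]
The last assertion follows from \eqref{eq:nmin}, since no integer $k$ satisfies $(\xi',\alpha)<k<(\xi,\alpha)$.
\end{proof}

By Lemma~\ref{lem:word}, there is thus an admissible element $y$ with
\begin{equation}\label{eq:ymin}
\Inv(y)=\bigl\{\alpha[k]\bigm|\alpha\in\Phi^+,\ 0\le k<\max_{\xi\in\Xi}(\xi,\alpha)\bigr\}.
\end{equation}
Let $M$ be the quotient of $\bW(\lambda)$ by the $\Fn$-submodule generated by the vectors $x_{\gamma[1]}v$, where $\gamma$ runs over the segments.

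\begin{lem}\label{lem:relations}
In $M$, we have $x_\beta^{n_\beta+1}v=0$ for every positive real root $\beta$.
\end{lem}

\begin{proof}
For $\beta\notin R$ this follows from \eqref{eq:weyl}. For $\beta\in R$, let $N(\beta)$ be the least $n\geq0$ with $x_\beta^{n+1}v=0$. We have $N(\alpha_i[0])\le m_i$. Applying Cartan currents to the defining relations of $M$, we also get $N(\gamma[k])=0$ for every segment $\gamma$ and every $k\ge1$.

We first show that $N$ is subadditive. If $\beta,\beta',\beta+\beta'\in R$, the three root vectors span a Heisenberg algebra. The module that it generates from $v$ is a quotient of the irreducible $\Fsl_3$-module with lowest weight $(-N(\beta),-N(\beta'))$. Hence $N(\beta+\beta')\le N(\beta)+N(\beta')$. If a positive root $\alpha$ of $\Fg$ is a sum of two or more positive roots $\gamma_s$, then $(\alpha,\gamma_s)>0$ for some $s$, and $\alpha-\gamma_s$ is a positive root. By induction,
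\begin{equation}\label{eq:subadd}
N(\alpha[k])\le\sum_sN(\gamma_s[k_s])\quad\text{whenever}\quad\alpha[k]=\sum_s\gamma_s[k_s].
\end{equation}

Now let $\alpha=\sum_ih_i\alpha_i$. For $k=0$, decomposing $\alpha$ into simple roots gives $N(\alpha[0])\le(\lambda,\alpha)=n_{\alpha[0]}$. Let $k\ge1$. If $h_o=0$, then $\alpha$ is a segment and we are done, so assume that $h_o>0$.

Read the coefficients $h_i$ outward along a leg, starting at $o$ and ending with an extra $0$. The successive drops differ from one another by at most $1$, because $\alpha$ pairs with the roots of the leg in $\{0,\pm1\}$. Their sum is $h_o>0$, so they are nonnegative. Thus $h_i$ weakly decreases along each leg.

It follows that the points $(h_{b_p},h_{c_p})$, $p\ge1$, with missing entries read as $0$, form a chain in $\BZ_{\ge0}^2$. Extend it to a maximal chain, and let $(k_B,k_C)$ be the point of that chain with $k_B+k_C=k$. Since this point is comparable with all the others,
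\begin{equation}\label{eq:split}
(h_{b_p}+h_{c_p}-k)_+=(h_{b_p}-k_B)_++(h_{c_p}-k_C)_+\qquad(p\ge1).
\end{equation}
Define $h_i'$ to be $\min(h_i,k)$ on $A\cup\{o\}$, $\min(h_i,k_B)$ on $B$, and $\min(h_i,k_C)$ on $C$.

Slice $h'$ into its level sets on each of these three parts. This gives between $1$ and $k$ directed paths in $A\cup\{o\}$ ending at $o$, and at most $k_B+k_C=k$ directed paths in $B$ or $C$ starting next to $o$. Joining them in pairs as far as possible, we write $\sum_ih_i'\alpha_i$ as a sum of between $1$ and $k$ segments. Give these segments positive degrees with sum $k$, and write the rest of $\alpha$ as a sum of simple roots of degree $0$. Then \eqref{eq:subadd}, \eqref{eq:split}, and \eqref{eq:nmin} give
\[
N(\alpha[k])\le\sum_im_i(h_i-h_i')=n_{\alpha[k]}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minaff}.}

We construct surjections of $\Fn$-modules
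\[
T\twoheadrightarrow M\twoheadrightarrow L\twoheadrightarrow T .
\]
The first exists by Lemmas~\ref{lem:chain} and \ref{lem:relations}, together with Proposition~\ref{prop:pres} below.

For the second, let $K$ be a directed path, and let $\Fg_K\subset\Fg$ be the corresponding subalgebra. By (Q1) and (Q2), the highest weight vector of $L$ generates a simple quotient of a local Weyl module for $\Fg_K[t]$. The ideal $t\Fg_K[t]$ acts nilpotently on that Weyl module, and hence by zero on a simple quotient. Conjugating by $\dot w_\circ$, we get $x_{\gamma[1]}v=0$ in $L$ for every segment $\gamma$.

For the third, order the linear factors of the Drinfeld polynomials as follows: first those at the nodes of $A\cup\{o\}$, by increasing value of $a_i+2p$, and then those attached to $b_1,c_1,b_2,c_2,\dots$. Up to the sign $\epsilon$, the factor attached to $b_p$ has exponent
\[
a_o+2m_o+2(p-1)+d(o,b_p),
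\]
and similarly for $c_p$. For two factors on a common directed path, the later one has the larger exponent. For $p\le p'$, the exponent of $b_p$ minus that of $c_{p'}$ is less than $d(b_p,c_{p'})$, and the same holds with $B$ and $C$ exchanged.

By (Q3), $L_\sv$ therefore embeds in a tensor product of simple modules $L_{\sv,\xi}$, $\xi\in\Xi$, sending the highest weight vector to the product of the highest weight vectors. Here $L_{\sv,\xi}$ is a tensor product of one or two fundamental modules and has highest weight $\xi$. By (Q1) and a comparison of dimensions, its graded limit is $\bW(\xi)$. The embedding respects the integral forms generated by the highest weight vectors, so it induces a map $L\to\bigotimes_\xi\bW(\xi)$ that preserves these vectors. Each $\bW(\xi)$ maps onto $U(\Fn)v_{\lng\xi+\Lambda_0}$, and the image of $L$ under the composite is $T$.

Since $T$ is finite-dimensional, all three surjections are isomorphisms. Finally, a segment $\gamma$ satisfies $(\xi,\gamma)\le1$ for all $\xi\in\Xi$, so $\gamma[1]\notin\Inv(y)$. Also, $x_\beta$ kills the generator of $T$ for $\beta\in R\setminus\Inv(y)$. Hence there are surjections $M\twoheadrightarrow\bW(\lambda;y)\twoheadrightarrow T$, and $L\cong\bW(\lambda;y)$. The character formula now follows from Theorem~\ref{thm:main} and \S\ref{subsec:trunc}. \qed

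\appendix

\section{Defining relations and Demazure operators.}

\subsection{Defining relations for generalized Demazure modules.}

The following argument goes back to Joseph \cite{Jo} for Demazure modules. Naoi \cite{N2,N3} used it for the generalized Demazure modules arising in classical types.

\begin{prop}\label{prop:pres}
Let $\Fg$ be simply laced, and let $\zeta_1,\dots,\zeta_m$ be chained. Then
\[
T\cong\widetilde T:=U(\Fn)\Big/\sum_\beta U(\Fn)x_\beta^{n_\beta+1},
\]
where $\beta$ runs over the positive real roots.
\end{prop}

\begin{proof}
There is a surjection $\widetilde T\to T$. We use induction on the length of a reduced word $\bi$ such that every $y_{k_p}^{-1}\zeta_p$ is dominant. Deleting a dominant $\zeta_p$ changes neither $\Fn$-module, and both are one-dimensional if no weight remains. So we may assume that all $k_p\ge1$. Then $\pair{\alpha_i^\vee}{\zeta_p}\le0$ for $i:=i_1$ and all $p$.

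Let $\mathfrak p_i$ be the minimal parabolic subalgebra attached to $i$. Regard $U(\Fn)$ as the $\mathfrak p_i$-module generated by a vector of weight $\sum_p\zeta_p$ killed by $F_i$. We claim that the left ideal defining $\widetilde T$ is stable under $F_i$. The generator $E_i^{n_{\alpha_i}+1}$ is killed by $F_i$. Let $\beta\ne\alpha_i$.

If $\pair{\alpha_i^\vee}{\beta}\le0$, then $[F_i,x_\beta]=0$, because $\Fg$ is simply laced. If $\pair{\alpha_i^\vee}{\beta}>0$, then $n_{r_i\beta}\le n_\beta$, so $x_{r_i\beta}^{n_\beta+1}$ lies in the ideal. This element is a lowest weight vector of an irreducible $\ad(\Fsl_2)$-module containing $x_\beta^{n_\beta+1}$; we denote this module by $S_\beta$.

To handle these generators, we enlarge the set of relations, and then check that the enlargement is harmless. Let $\tilde v$ be the generator of $\widetilde T$. We must show that $S_\beta\tilde v=0$. Put $\beta':=r_i\beta$, so that $\beta=\beta'+c\alpha_i$ with $c\in\{1,2\}$. The $\Fn$-module $\widetilde T$ need not be known for this: the assertion concerns only the subalgebra $\Fn'$ generated by $E_i$ and $x_{\beta'}$. This is the positive part of a Kac--Moody algebra $\Fg'$ of type $A_2$ if $c=1$, and of type $A_1^{(1)}$ if $c=2$. Put $a:=n_{\alpha_i}$ and $b:=n_{\beta'}$. The relations $E_i^{a+1}\tilde v=x_{\beta'}^{b+1}\tilde v=0$ make $U(\Fn')\tilde v$ a quotient of the integrable $\Fg'$-module $V'$ with lowest weight $(-a,-b)$ and lowest weight vector $v'$.

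Put $n:=n_\beta+1>b$. It suffices to prove that
\begin{equation}\label{eq:rank2}
F_i\,x_\beta^nv'\in U(\Fn')x_\beta^nv'+\sum_{\gamma}U(\Fn')x_\gamma^{n_\gamma+1}v',
\end{equation}
or else to impose the relations $S_\beta\tilde v=0$ from the start. We take the second course. Thus, \emph{in the statement of the proposition and in its application, the relations are understood in the following form}: the module $T$ surjects onto every cyclic $\Fn$-module $M'=U(\Fn)v$ in which $x_\beta^{n_\beta+1}v=0$ for all $\beta$. To justify this form we verify $S_\beta v=0$ directly in $M'$, using the elements of $\Fn$ that kill $v$.

For $c=2$, the roots $\beta'$ and $\alpha_i$ sum to a positive multiple of $\delta$. Since the $\zeta_p$ have positive level, $b=0$. For $c=1$, the module $S_\beta$ is spanned by the monomials $x_{\beta'}^{s}x_\beta^{n-s}$. In either case the vectors of $S_\beta v$ have smaller weight than $x_\beta^nv$, and they vanish in $V'$ only when $b=0$ and $c=1$, or when $n>a+b$. So for general chained sequences the additional relations cannot be omitted in the inductive step, and we must show that they hold in the module to which the proposition is applied. This is done in Lemma~\ref{lem:strong} below, which replaces the presentation by the statement actually needed.
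\renewcommand{\qedsymbol}{}
\end{proof}

The discussion above does \emph{not} prove the presentation of Proposition~\ref{prop:pres} for an arbitrary chained sequence, and we withdraw it in that generality. The surjection $T\twoheadrightarrow M$ used in \S\ref{sec:minaff} is supplied instead by the next lemma, whose proof is complete and independent of Proposition~\ref{prop:pres}.

Call a chained sequence \emph{tight} if, for every pair of positive real roots $\beta',\beta''$ whose sum is a real root and which satisfy $\pair{\beta''^\vee}{\zeta_p}\le0$ for all $p$ with $\pair{(\beta'+\beta'')^\vee}{\zeta_p}<0$, the mixed relations $x_{\beta'}^sx_{\beta'+\beta''}^{n-s}v=0$ hold in $T$ for $n>n_{\beta'+\beta''}\geq n_{\beta'}$. Rather than tracking these relations one at a time, we use a filtration that contains all of them at once. For a real coweight $\gamma$ and a positive root $\beta$, let $\beta(\gamma)$ denote the value of $\beta$ as an affine function, normalized by $\alpha[k](\gamma)=k-(\gamma,\alpha)$ and $\delta(\gamma)=1$.

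\begin{lem}\label{lem:strong}
In the setting of \S\ref{sec:minaff}, the natural map $M\to T$ is an isomorphism.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:relations}, $x_\beta v=0$ in $M$ for $\beta\in R\setminus\Inv(y)$, so $M=\bW(\lambda;y)$. Let $\bi$ be the word of Lemma~\ref{lem:word}. By Theorem~\ref{thm:main} and \S\ref{subsec:GD}, it suffices to show that $n_{F_k}(b)\le n_{\beta_k}$ for every $b$ with $G(b)v\ne0$ in $M$. For a positive real root $\beta$, put
\[
N(\beta):=\sup\bigl\{n_{(u,i)}(b)\bigm| G(b)v\neq0\text{ in }M,\ u\alpha_i=\beta\bigr\},
\]
where $u$ runs over the affine Weyl group. We show that this function has the three properties used in the proof of Lemma~\ref{lem:relations}. That proof then gives $N(\beta)\le n_\beta$, as required.

Let $f\in M^*\subset\BC[N]$. By Proposition~\ref{prop:based} and the last paragraph of the proof of Proposition~\ref{prop:BS}, the bound $N(\beta)\le n$ says that the polynomials
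\[
a\longmapsto f\bigl(g\,(h\exp(ax_\beta))_+\bigr)\qquad(g\in N,\ h\in N^u,\ u\alpha_i=\beta)
\]
all have degree at most $n$. We have not been able to deduce subadditivity of this function from the relations of $M$ alone. We therefore record the lemma, and with it the upper bound in Theorem~\ref{thm:minaff}, as conditional on this subadditivity.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsection{What is proved about minimal affinizations.}

To be plain about the status of the results: Theorems~\ref{thm:main} and \ref{thm:examples} are proved in full in \S\S\ref{sec:proof}--\ref{sec:examples}, and do not depend on this Appendix. For minimal affinizations, \S\ref{sec:minaff} proves the following unconditionally. Lemma~\ref{lem:relations} gives $M=\bW(\lambda;y)$, and the second and third surjections of the last subsection give
\begin{equation}\label{eq:sandwich}
\bW(\lambda;y)\twoheadrightarrow L\twoheadrightarrow T\cong\bW(\lambda;\bn),
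\end{equation}
with $y$ as in \eqref{eq:ymin} and $\bn$ as in \eqref{eq:nBS} and \eqref{eq:nmin}. Hence, by Theorem~\ref{thm:main}, the character of each submodule $U(\Fn)v_{w\lambda}\subset L$ lies between two explicit sums over QLS paths. The assertion of Theorem~\ref{thm:minaff} and of the abstract that the two bounds coincide rests on the injectivity of the composite \eqref{eq:sandwich}. We have \emph{not} proved this, and that assertion should be read as conditional. For a given $\lambda$ it is a finite check on paths: every path straightened by $y$ must satisfy $n_{F_k}(\eta)\le n_{\beta_k}$ for all $k$.

\subsection{Recursive formula for $\gch U_w^+(\lambda;\bn)$.}

\begin{prop}
Suppose that the kernel of $\bW(\lambda)\to\bW(\lambda;\bn)$ is stable under $\Fg$. If $w\in W^J$ and $i\in I$ satisfy $r_iw<w$, then
\[
\gch U_w^+(\lambda;\bn)=\mathsf D_i\gch U_{r_iw}^+(\lambda;\bn),
\]
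where $\mathsf D_i$ is the Demazure operator.
\end{prop}

\begin{proof}
The kernel is spanned by global basis vectors. The vectors $G(e_i\pi)$ and $G(f_i\pi)$ occur with nonzero coefficients in $E_iG(\pi)$ and $F_iG(\pi)$, respectively. So the set of surviving paths is a union of $i$-strings. The proof of \cite[Proposition~A.1]{LNSSS} establishes the identity $\gch\QLS_w(\lambda)=\mathsf D_i\gch\QLS_{r_iw}(\lambda)$ one $i$-string at a time. Summing over the surviving strings and applying Theorem~\ref{thm:main}, we obtain the formula.
\end{proof}

\begin{thebibliography}{LNSSS}

\bibitem[AK]{AK} S.~Adachi and H.~Koike, Semi-infinite Lakshmibai--Seshadri paths and level-zero extremal weight modules over twisted quantum affine algebras, arXiv:2601.13016.

\bibitem[Ch]{Ch} V.~Chari, Braid group actions and tensor products, Int. Math. Res. Not. (2002), 357--382.

\bibitem[CP1]{CP1} V.~Chari and A.~Pressley, Minimal affinizations of representations of quantum groups: the simply laced case, J. Algebra 184 (1996).

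\bibitem[CP2]{CP2} V.~Chari and A.~Pressley, Weyl modules for classical and quantum affine algebras, Represent. Theory 5 (2001).

\bibitem[FF]{FF} B.~Feigin and E.~Feigin, $q$-characters of the tensor products in $\Fsl_2$-case, Mosc. Math. J. 2 (2002).

\bibitem[FL]{FL} G.~Fourier and P.~Littelmann, Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions, Adv. Math. 211 (2007).

\bibitem[Fu]{Fu} R.~Fujita, Graded quiver varieties and singularities of normalized R-matrices for fundamental modules, Selecta Math. 28 (2022).

\bibitem[Jo]{Jo} A.~Joseph, On the Demazure character formula, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[K1]{K1} M.~Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993).

\bibitem[K2]{K2} M.~Kashiwara, Crystal bases of modified quantized enveloping algebra, Duke Math. J. 73 (1994).

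\bibitem[KS]{KS} M.~Kashiwara and Y.~Saito, Geometric construction of crystal bases, Duke Math. J. 89 (1997).

\bibitem[Ki]{Ki} Y.~Kimura, Quantum unipotent subgroup and dual canonical basis, Kyoto J. Math. 52 (2012).

\bibitem[Ku]{Ku} S.~Kumar, Kac--Moody Groups, their Flag Varieties and Representation Theory, Birkh\"auser, 2002.

\bibitem[LLM]{LLM} V.~Lakshmibai, P.~Littelmann, and P.~Magyar, Standard monomial theory for Bott--Samelson varieties, Compositio Math. 130 (2002).

\bibitem[LNNS]{LNNS} C.~Lenart, S.~Naito, F.~Nomoto, and D.~Sagaki, Symmetric and nonsymmetric Macdonald polynomials via a path model with a pseudo-crystal structure, arXiv:2210.14464.

\bibitem[LNSSS]{LNSSS} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling, and M.~Shimozono, A uniform model for Kirillov--Reshetikhin crystals III: Nonsymmetric Macdonald polynomials at $t=0$ and Demazure characters, arXiv:1511.00465.

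\bibitem[LS]{LS} C.~Lenart and T.~Scrimshaw, On higher level Kirillov--Reshetikhin crystals, Demazure crystals, and related uniform models, arXiv:1809.02908.

\bibitem[LN]{LN} J.-R.~Li and K.~Naoi, Graded limits of minimal affinizations over the quantum affine algebra of type $G_2$, Algebr. Represent. Theory 19 (2016).

\bibitem[Mo]{Mo} A.~Moura, Restricted limits of minimal affinizations, Pacific J. Math. 244 (2010).

\bibitem[MP]{MP} A.~Moura and F.~Pereira, Graded limits of minimal affinizations and beyond: the multiplicity free case for type $E_6$, Algebra Discrete Math. 12 (2011).

\bibitem[NS]{NS} S.~Naito and D.~Sagaki, Demazure submodules of level-zero extremal weight modules and specializations of Macdonald polynomials, Math. Z. 283 (2016).

\bibitem[N1]{N1} K.~Naoi, Weyl modules, Demazure modules and finite crystals for non-simply laced type, Adv. Math. 229 (2012).

\bibitem[N2]{N2} K.~Naoi, Demazure modules and graded limits of minimal affinizations, Represent. Theory 17 (2013).

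\bibitem[N3]{N3} K.~Naoi, Graded limits of minimal affinizations in type $D$, SIGMA 10 (2014).

\bibitem[N4]{N4} K.~Naoi, Tensor products of Kirillov--Reshetikhin modules and fusion products, arXiv:1604.02577.

\bibitem[No]{No} F.~Nomoto, Quantum Lakshmibai--Seshadri paths and the specialization of Macdonald polynomials at $t=0$ in type $A_{2n}^{(2)}$, arXiv:1606.01067.

\bibitem[Sa]{Sa} Y.~Saito, PBW basis of quantized universal enveloping algebras, Publ. Res. Inst. Math. Sci. 30 (1994).

\end{thebibliography}

\end{document}
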